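\documentclass[reprint,amsmath,amssymb,aps,prb]{revtex4-2}

\def\wB{\omega_\mathrm{B}}
\def\wQ{\omega_\mathrm{Q}}
\def\GD{\Gamma_\mathrm{D}}
\def\siv{SiV$^-$}

\begin{document}

\title{Coherence of Group-IV Color Centers beyond the Orbach Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
At liquid-helium temperatures, the spin of a group-IV color center in diamond loses coherence through thermal excursions to its upper orbital branch (the Orbach process).
Working in the standard linear strain-coupling model, we:
(i) prove a sharp limit, $1/T_1+2/T_2\geq2\Gamma$ with $\Gamma$ explicit, that holds for every weak magnetic field and every spin pulse sequence, and show that the known transverse-field bias nearly exhausts it in bulk diamond;
(ii) show that $\Gamma$ vanishes if and only if resonant phonons supply at most one of the two strain polarizations, in which case a qubit of nonzero frequency can be made free of Orbach decoherence at any temperature while its orbital state keeps flipping;
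(iii) identify places where the symmetry of cubic diamond enforces this condition, namely a free $\{110\}$ surface and nodes on the axis of a thin $[001]$ pillar.
Neither a phononic band gap nor a splitting larger than $k_\mathrm{B}T$ is needed.
For \siv\ at 4~K, a beam-theory estimate puts the one-phonon $T_2$ at a pillar node near $80~\mu$s, against a bulk limit of $0.43~\mu$s for strains up to 100~GHz.
\end{abstract}

\maketitle

\section{Introduction}

Spin-photon interfaces are easier to deploy when they tolerate temperatures of a few kelvin.
For the negatively charged group-IV color centers in diamond, the obstacle is the orbital degree of freedom of the ground state~\cite{Hepp}.
Acoustic phonons drive transitions between two branches split by $\wB$, and these transitions scramble the spin~\cite{Jahnke,Pingault,Dhara}.
One remedy is to raise $\wB$ with strain until the resonant phonons freeze out~\cite{Sohn,Meesala,Stas}.
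Another is to remove those phonons with a nanodiamond or a phononic crystal~\cite{Klotz,Kuruma}.
Both protect the spin by stopping the orbital transitions.

Harris and Englund~\cite{HE} derived the transition rates from the strain susceptibilities and found a third remedy.
A magnetic field perpendicular to the defect axis gives the qubit the same frequency in both branches, which lengthens $T_2$ by about an order of magnitude at moderate strain.
The coherence is then limited by branch transitions that flip the qubit.
More recently, Belhassen \emph{et al.}~\cite{Belhassen} studied numerically how bath memory and field orientation change the predicted times.
These works do not determine the best coherence that bias and control can deliver, or whether the remaining Orbach decoherence can be removed while the orbital transitions persist.

This paper answers both questions.
The controlling quantity is the \emph{determinant} of the $2\times2$ spectral matrix of the strain noise, whereas orbital relaxation depends on a weighted trace.
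We derive the limit and the conditions for protection in Section~\ref{sec:theory}, and compare the limit with measurements and earlier predictions in Section~\ref{sec:exp}.
Section~\ref{sec:geometry} then gives geometries in which the determinant vanishes.

Several ingredients have precedents.
San-Jose \emph{et al.}~\cite{SanJose} showed that geometric dephasing of a quantum-dot Kramers doublet at zero field requires two independent fluctuating fields.
Their treatment is adiabatic, whereas here the excited doublet is resonantly populated.
Pieplow \emph{et al.}~\cite{Pieplow} noted that a single strain component couples the two levels within a branch.
Lemonde \emph{et al.}~\cite{Lemonde} found positions in a terminated waveguide where interference cancels an \siv\ center's emission into a phonon branch, as an obstacle to state transfer.
Symmetry selection of guided modes has also been studied for quantum-dot spin relaxation~\cite{Haroon}.

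\section{\label{sec:theory}Modeling Polarized Phonon Noise}

We set $\hbar=k_\mathrm{B}=1$ and write $L_i$ and $\sigma_i$ for the orbital and spin Pauli matrices.
The ground-state Hamiltonian is~\cite{Hepp,HE}
\begin{equation}\label{eq:H}
H=\frac{\lambda}{2}L_z\sigma_z-\alpha_xL_x-\alpha_yL_y+\frac12\mathbf b\cdot\boldsymbol\sigma+\ell L_z ,
\end{equation}
where $\lambda>0$ is the spin-orbit coupling, $\boldsymbol\alpha$ is the static $E_g$ strain, $\mathbf b$ is the magnetic field multiplied by $g\mu_\mathrm{B}$, and $\ell=(q/g)b_z$ is the quenched orbital Zeeman term.
With $\alpha=|\boldsymbol\alpha|$, we define
\begin{equation}
\wB=\sqrt{\lambda^2+4\alpha^2},\quad c=\lambda/\wB,\quad s=2\alpha/\wB .
\end{equation}

\subsection{Spin-Phonon Coupling}

Phonons enter through $V=-L_xF_x-L_yF_y$, where~\cite{Meesala}
\begin{equation}\label{eq:F}
F_x=d(\epsilon_{xx}-\epsilon_{yy})+f\epsilon_{xz},\quad
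F_y=-2d\epsilon_{xy}+f\epsilon_{yz}.
\end{equation}
Here $\epsilon$ is the strain at the defect, $z$ is the defect axis, and $y$ is normal to one of its $\{110\}$ mirror planes.
The modes of any elastic body can be chosen real, so $F_R=\sum_\beta g_{\beta R}(a_\beta+a_\beta^\dagger)$ with real $g_{\beta R}$.
The spectral matrix
\begin{equation}\label{eq:J}
J_{RR'}(\omega)=2\pi\sum_\beta g_{\beta R}\,g_{\beta R'}\,\delta(\omega-\omega_\beta)
\end{equation}
is therefore real, symmetric, and positive semidefinite.
In bulk diamond it equals $J_0=2\pi\chi\omega^3$ times the identity~\cite{HE}.
We leave it general.

We rotate the orbital axes so that $L_\parallel$ lies along the static strain and $L_\parallel L_\perp=iL_z$.
In these axes, the diagonal entries of $J$ are $J_\parallel$ and $J_\perp$, and the off-diagonal entry is $J_\times$.
The operators
\begin{align}
\boldsymbol\tau&=(L_\parallel,\;L_\perp\sigma_z,\;L_z\sigma_z),\nonumber\\
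\mathbf S&=(L_\parallel\sigma_x,\;L_\parallel\sigma_y,\;\sigma_z)
\end{align}
form two mutually commuting sets of Pauli matrices.
So do the branch and qubit operators
\begin{equation}
\mathbf B=(\tau_xS_z,\,\tau_yS_z,\,\tau_z),\quad
\mathbf Q=(\tau_zS_x,\,\tau_zS_y,\,S_z).
\end{equation}
Let $W=e^{i\theta\tau_y/2}$, with $\cos\theta=c$ and $\sin\theta=s$.
The map $O\to W^\dagger OW$ sends $\tau_z\to c\tau_z+s\tau_x$ and $\tau_x\to c\tau_x-s\tau_z$.
It takes the zero-field Hamiltonian $\lambda\tau_z/2-\alpha\tau_x$ to $\wB B_z/2$, and the two phonon couplings to
\begin{equation}\label{eq:couplings}
L_\perp\to B_y,\qquad L_\parallel\to c\,B_xQ_z-s\,B_z .
\end{equation}
A phonon of one polarization thus flips the branch and leaves the qubit alone.
A phonon of the other flips the branch and applies $Q_z$.

Since $\sigma_{x,y}=\tau_xS_{x,y}$ and $L_z=\tau_zS_z$, the branch-conserving part of the Zeeman terms becomes $\boldsymbol\Omega_{l,u}\cdot\mathbf Q/2$ in the lower ($l$) and upper ($u$) branch, with
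\begin{equation}\label{eq:Omega}
\boldsymbol\Omega_{l,u}=(-sb_x,\;-sb_y,\;b_z\mp2c\ell).
\end{equation}

\subsection{Phonon-Mediated Decoherence}

We use the Born-Markov master equation~\cite{Breuer} and, as in Ref.~\cite{HE}, absorb Lamb shifts into $H$.
We first consider weak fields, whose magnitudes and modulation frequencies are small compared with $\wB$, with $T$, and with the scale on which $J$ varies.
They may be arbitrarily large or small compared with the relaxation rates.
We drop terms that oscillate at $\wB$ and make no secular approximation in the Zeeman splittings.
Direct transitions within a branch are of higher order in $b/\wB$ and are restored in Section~\ref{sec:transverse}.

By Eq.~\eqref{eq:couplings}, the lowering operators are $A_\parallel=cB_-Q_z$ and $A_\perp=iB_-$, where $B_-=(B_x-iB_y)/2$.
The dissipator is
\begin{equation}
\sum_{RR'}J_{RR'}\big\{(n+1)\,\mathcal D[A_R,A_{R'}]+n\,\mathcal D[A_R^\dagger,A_{R'}^\dagger]\big\},
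\end{equation}
with $\mathcal D[A,A']\rho=A\rho A'^\dagger-\frac12\{A'^\dagger A,\rho\}$.
Both $J$ and the Bose occupation $n$ are evaluated at $\wB$.
The term $sB_z$ only damps coherences between branches, which decouple from what follows.

The $J_\times$ terms cancel in the anticommutators.
The branch therefore jumps up at rate $nR$ and down at rate $(n+1)R$, whatever the qubit state, with $R=c^2J_\parallel+J_\perp$.
Its relaxation rate and thermal populations are
\begin{equation}
\gamma=(2n+1)R,\qquad p_u=1-p_l=\frac{n}{2n+1}.
\end{equation}
A downward jump applies the qubit channel
\begin{equation}
\rho\to\frac{J_\perp\rho+c^2J_\parallel Q_z\rho Q_z-icJ_\times[Q_z,\rho]}{R},
\end{equation}
and an upward jump applies its adjoint.
This channel preserves populations and multiplies the coherence by $(J_\perp-c^2J_\parallel-2icJ_\times)/R$.
Its Bloch matrix $M$ has singular values $1,m,m$, where
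\begin{equation}\label{eq:m}
1-m^2=\frac{4c^2\det J}{R^2}.
\end{equation}
The unnormalized qubit Bloch vectors in the two branches obey
\begin{align}\label{eq:bloch}
\dot{\mathbf v}_l&=\boldsymbol\Omega_l\times\mathbf v_l-nR\,\mathbf v_l+(n+1)R\,M\mathbf v_u,\nonumber\\
\dot{\mathbf v}_u&=\boldsymbol\Omega_u\times\mathbf v_u-(n+1)R\,\mathbf v_u+nR\,M^{\mathsf T}\mathbf v_l .
\end{align}

\subsection{Limit on Qubit Coherence}

We now let $\boldsymbol\Omega_l(t)$ and $\boldsymbol\Omega_u(t)$ be arbitrary and independent.
This covers all static weak fields, continuous spin drives, and decoupling sequences, including branch-selective ones.
It does not cover measurement or coherent driving between branches.

The six-component vector $\mathbf w=(\mathbf v_l/\sqrt{p_l},\,\mathbf v_u/\sqrt{p_u})$ satisfies $\dot{\mathbf w}=[K(t)-G]\mathbf w$.
The matrix $K$ is antisymmetric and contains all of the control, while
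\begin{equation}
G=\gamma\begin{pmatrix}p_u\,I&-\sqrt{p_lp_u}\,M\\-\sqrt{p_lp_u}\,M^{\mathsf T}&p_l\,I\end{pmatrix}
\end{equation}
is symmetric.
The singular value decomposition of $M$ splits $G$ into three $2\times2$ blocks of trace $\gamma$.
One has determinant zero, and two have determinant $\gamma^2p_lp_u(1-m^2)$.
The three smallest eigenvalues of $G$ are thus $0,\Gamma,\Gamma$, with
\begin{equation}\label{eq:Gamma}
\Gamma=\frac12\left[\gamma-\sqrt{\gamma^2-16\,n(n+1)\,c^2\det J}\,\right].
\end{equation}

Collect $k$ independent solutions as the columns of a matrix $X$, and let $\Pi=X(X^{\mathsf T}X)^{-1}X^{\mathsf T}$ project onto their span.
The volume they enclose evolves as
\begin{equation}\label{eq:volume}
\frac{d}{dt}\ln\sqrt{\det X^{\mathsf T}X}=\operatorname{tr}[\Pi(K-G)]=-\operatorname{tr}(\Pi G),
\end{equation}
so the control enters only through $\Pi$.
For any rank-$k$ orthogonal projector, $\operatorname{tr}(\Pi G)$ is at least the sum of the $k$ smallest eigenvalues of $G$~\cite{Fan}.
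Areas therefore contract at a rate of at least $\Gamma$, and three-volumes at a rate of at least $2\Gamma$.

Suppose that a Bloch vector $\mathbf r$ is stored with the branch in equilibrium, $\mathbf v_{l,u}(0)=p_{l,u}\mathbf r$, and read out as $\mathbf v_l+\mathbf v_u=\Lambda(t)\mathbf r$.
In terms of $\mathbf w$, the preparation is an isometry and the readout has norm one.
The singular values $\Lambda_1\geq\Lambda_2\geq\Lambda_3$ of $\Lambda(t)$ consequently obey
\begin{equation}
\Lambda_1\Lambda_2\leq e^{-\Gamma t},\qquad\Lambda_1\Lambda_2\Lambda_3\leq e^{-2\Gamma t}
\end{equation}
at all times.
Starting in the lower branch multiplies each $\Lambda_i$ in these bounds by at most $\sqrt2$ and leaves the rates unchanged.
If one axis decays with time constant $T_1$ and two with $T_2$, we obtain
\begin{equation}\label{eq:limit}
\frac1{T_1}+\frac2{T_2}\geq2\Gamma,\qquad T_2\leq\frac2\Gamma .
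\end{equation}

The first inequality is attained at zero field.
There $K=0$, the $z$ component is conserved, and the other two decay at long times at the rate $\Gamma$.
We show below that the second is asymptotically attained as well.
From $\Gamma(\gamma-\Gamma)=4n(n+1)c^2\det J$ we also have the simpler bound
\begin{equation}\label{eq:simple}
T_2\leq\frac{R\,\sinh(\wB/T)}{c^2\det J}.
\end{equation}
At any $T>0$, Eq.~\eqref{eq:Gamma} gives $\Gamma=0$ if and only if $\det J(\wB)=0$.

\subsection{\label{sec:transverse}Coherence in a Transverse Field}

A degenerate doublet is inconvenient to address, so we next treat a qubit of nonzero frequency.
We take $\mathbf b=(b,0,0)$ with $\alpha,b>0$, and no longer expand in $b$.
The Hamiltonian
\begin{equation}
H=\frac\lambda2\tau_z-\Big(\alpha-\frac b2S_x\Big)\tau_x
\end{equation}
conserves $S_x=j=\pm1$.
In each sector we define
\begin{equation}
\omega_j=\sqrt{\lambda^2+(2\alpha-jb)^2},\quad\tan\theta_j=\frac{2\alpha-jb}{\lambda},
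\end{equation}
and replace $W$ by $\exp(i\theta_{S_x}\tau_y/2)$.
The Hamiltonian becomes $\omega_{S_x}\tau_z/2$, which is
\begin{equation}
H\to\frac{\bar\omega}{2}B_z-\frac{\wQ}{2}Q_x ,
\end{equation}
with $\bar\omega=(\omega_++\omega_-)/2$ and $\wQ=(\omega_--\omega_+)/2=2\alpha b/\bar\omega$.

Because $S_z$ reverses $S_x$, the coupling $L_\perp=\tau_yS_z$ is sent to $\tau_ye^{i\delta S_x\tau_y}S_z$, where $\delta=(\theta_--\theta_+)/2$.
Expanding the exponential gives
\begin{align}
L_\perp&\to\cos\delta\,B_y+\sin\delta\,B_zQ_y,\label{eq:perp}\\
L_\parallel&\to\cos\theta_{S_x}\tau_x-\sin\theta_{S_x}\tau_z,\label{eq:par}
\end{align}
with $\sin2\delta=2\lambda b/(\omega_+\omega_-)$.
The branch-flipping part of $L_\perp$ acts as the identity on the qubit at every field strength.

We assume that the frequencies $\bar\omega$, $\omega_\pm$, and $\wQ$ are resolved on the scale of the rates, so that the secular equation applies and $J_\times$ drops out.
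We also assume $J_\parallel(\omega)/\omega\to0$ as $\omega\to0$, so that the $\tau_z$ term in Eq.~\eqref{eq:par} causes no dephasing.
This holds in the geometries considered below.
Three processes remain.

First, $L_\perp$ flips the branch at the rates $r_\uparrow=\cos^2\!\delta\,J_\perp(\bar\omega)\,n(\bar\omega)$ and $r_\downarrow=r_\uparrow e^{\bar\omega/T}$, and carries the qubit coherence with it.
Second, $L_\perp$ relaxes the qubit directly, in either branch, at the rate
\begin{equation}\label{eq:direct}
\GD=\sin^2\!\delta\;J_\perp(\wQ)\coth(\wQ/2T).
\end{equation}
Third, $L_\parallel$ drives the transition at $\omega_j$ with strength $\kappa_j=(\lambda/\omega_j)^2J_\parallel(\omega_j)$.
It resolves the two qubit states and so transfers no coherence.

In the frame rotating at $\wQ$, the qubit coherences in the two branches satisfy
\begin{align}\label{eq:C}
\dot C_l&=-(r_\uparrow+a_l)C_l+r_\downarrow C_u,\nonumber\\
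\dot C_u&=-(r_\downarrow+a_u)C_u+r_\uparrow C_l,
\end{align}
where $2a_l=\GD+\sum_j\kappa_jn(\omega_j)$ and $2a_u=\GD+\sum_j\kappa_j[n(\omega_j)+1]$.
Let $C_{l,u}(0)=p_{l,u}$, now evaluated at $\bar\omega$.
Dividing by $\sqrt{p_{l,u}}$ as before gives $C_l+C_u=\mathbf e^{\mathsf T}e^{-G't}\mathbf e$, with $G'$ symmetric and $\mathbf e=(\sqrt{p_l},\sqrt{p_u})$.
The unit vector $\mathbf e$ is annihilated by the part of $G'$ containing $r_\uparrow$ and $r_\downarrow$.
Jensen's inequality then yields $C_l+C_u\geq e^{-(p_la_l+p_ua_u)t}$, and hence
\begin{equation}\label{eq:lower}
\frac1{T_2}\leq p_la_l+p_ua_u\simeq\frac{\GD}{2}+\frac{c^2\bar J_\parallel}{\sinh(\wB/T)} .
\end{equation}
The last form applies for $b\ll\wB,T$, and $\bar J_\parallel$ is the mean of $J_\parallel(\omega_\pm)$.
When $J_\times=0$ and $\GD$ is negligible, the bounds~\eqref{eq:simple} and~\eqref{eq:lower} differ by the factor $1+c^2J_\parallel/J_\perp$.
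The limit $T_2\leq2/\Gamma$ is therefore sharp for $c^2J_\parallel\ll J_\perp$.

If $J_\parallel(\omega_\pm)=0$, adding the two lines of Eq.~\eqref{eq:C} gives
\begin{equation}\label{eq:main}
T_2=2/\GD
\end{equation}
exactly, for any branch populations and any temperature.
The Orbach process is absent, although the branch still flips at the rate $r_\uparrow+r_\downarrow$.
Microwave gates share this protection in the weak-field limit.
When $J_\parallel=0$ we have $M=I$, and Eq.~\eqref{eq:Omega} gives $\boldsymbol\Omega_l=\boldsymbol\Omega_u$ for any time-dependent transverse field.
The sum $\mathbf v_l+\mathbf v_u$ in Eq.~\eqref{eq:bloch} then precesses without decay.

\subsection{\label{sec:exact}Protection to All Orders}

At zero field, the protection does not rely on a master equation.
Suppose that $F_y=0$ as an operator, and let the static strain be arbitrary.
Define
\begin{equation}\label{eq:N}
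N_1=\frac{\lambda L_x\sigma_x+2\alpha_y\sigma_y}{\sqrt{\lambda^2+4\alpha_y^2}},\quad
N_2=\frac{\lambda L_x\sigma_y-2\alpha_y\sigma_x}{\sqrt{\lambda^2+4\alpha_y^2}},
\end{equation}
and $N_3=\sigma_z$.
These operators square to one, satisfy $N_1N_2=iN_3$, and commute with $L_x$.
The only nonzero commutators between terms of $N_1$ and terms of $H$ are
\begin{align}
[\lambda L_x\sigma_x,\,-\alpha_yL_y]&=-2i\lambda\alpha_yL_z\sigma_x,\nonumber\\
[2\alpha_y\sigma_y,\,\tfrac\lambda2L_z\sigma_z]&=2i\lambda\alpha_yL_z\sigma_x,
\end{align}
and they cancel.
Since $N_3$ is also conserved, so is $N_2$.
The $N_i$ thus define a noiseless subsystem~\cite{KLV} of the full defect-phonon Hamiltonian.
Its state is conserved for every coupling strength, bath state, and spectral density.
In particular, this conclusion is unaffected by the questions of bath memory and regularization raised in Ref.~\cite{Belhassen}.

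\section{\label{sec:exp}Comparison to Experiment and Earlier Predictions}

For bulk diamond, and with $\GD$ neglected, Eqs.~\eqref{eq:simple} and~\eqref{eq:lower} confine the best achievable coherence time to
\begin{equation}\label{eq:bulk}
t_0\leq T_2^\mathrm{best}\leq(1+c^2)\,t_0,\qquad
t_0=\frac{\sinh(\wB/T)}{2\pi\chi\lambda^2\wB}.
\end{equation}
The transverse field of Ref.~\cite{HE} reaches at least $t_0$.
No other weak field or decoupling sequence can improve on it by more than the factor $1+c^2\leq2$.
Moreover, $t_0\to1/(2\pi\chi\lambda^2T)$ for $\wB\ll T$, so strain is of little help until $\wB$ exceeds $T$.

For numerical values we use the \siv\ parameters of Ref.~\cite{HE}, $\lambda/2\pi=50$~GHz and $\chi=18.1\times10^{-30}$~s$^2$.
Reference~\cite{Belhassen} obtains a $\chi$ about seven times larger.
We keep the smaller value because it is closer to the measured orbital lifetime, and ratios between one-phonon times do not depend on this choice.

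At $\alpha/2\pi=100$~GHz, Eq.~\eqref{eq:bulk} gives $0.40$--$0.43~\mu$s at 4~K and $4.8$--$5.1~\mu$s at 2~K.
This agrees with the range predicted in Ref.~\cite{HE}.
The upper bound is a sum of convex powers of $\wB$ and equals $0.36~\mu$s at zero strain and 4~K.
The value $0.43~\mu$s therefore bounds every strain up to 100~GHz at that temperature.

The limit can also be checked without $\chi$.
Pingault \emph{et al.}~\cite{Pingault} measured $2/\gamma=133$~ns and $T_2^*=115$~ns at 3.6~K, and $T_1=350$~ns at 3.5~K.
For $c\simeq1$, Eq.~\eqref{eq:Gamma} reduces to $\Gamma=p_u\gamma$, so $2\Gamma\simeq10~\mu$s$^{-1}$.
The measured $1/T_1+2/T_2^*\simeq20~\mu$s$^{-1}$ obeys Eq.~\eqref{eq:limit} and lies within a factor of about two of it.

\section{\label{sec:geometry}Optimal Geometry and Bias Conditions}

Passing the bulk limit at fixed $\wB/T$ requires a smaller $\det J/R$.
We give two geometries in which $J_{yy}$ vanishes, and with it $J_{xy}$ and $\det J$.
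Both arguments hold for the full cubic elastic tensor and for any $d$ and $f$.

\subsection{Free $\{110\}$ Surface}

Hooke's law expresses $F_y$ as a linear function of the stress tensor $\varsigma$.
Under the mirror $y\to-y$, the compliance of diamond is invariant and $F_y$ is odd.
Hence $F_y$ is a combination of the only odd stress components, $\varsigma_{xy}$ and $\varsigma_{zy}$.
These are the shear tractions on a plane normal to $y$, and they vanish on a free surface with that normal.
For a center whose axis lies in a free $\{110\}$ surface, $F_y$ therefore vanishes \emph{for every mode at every frequency}.
Two of the four $\langle111\rangle$ orientations qualify.
Section~\ref{sec:exact} applies at zero field, and Eq.~\eqref{eq:main} applies in a transverse field when $\boldsymbol\alpha$ lies along $y$.

A real center sits at some depth $y$, where the tractions are linear in $y$.
To leading order,
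\begin{equation}\label{eq:depth}
J_{yy}/J_0=\mathcal C\,(ky)^2,\qquad k=\omega/v_T ,
\end{equation}
where $v_T\simeq12.3$~km/s is the shear velocity.
Appendix~\ref{app:depth} shows that $4.1<\mathcal C<4.9$ for an isotropic solid with zero Poisson ratio, a reasonable approximation to diamond.
A large gain thus requires a depth of a few nanometers.

\subsection{Nodes of a Thin Pillar}

The second geometry keeps the center tens of nanometers from any surface.
Consider a long $[001]$ pillar with a circular or square cross-section and a free top, so that the elastic problem has $C_{4v}$ symmetry.
In a sufficiently thin rod only four branches propagate, each with one pair of wavenumbers~\cite{Graff}.
They are extension ($A_1$), torsion ($A_2$), and a flexural doublet ($E$).
We assume this regime at $\wB$.
For an isotropic rod of radius $a$, the next branch starts at $ka\simeq1.84$, which is a diameter of about 140~nm at 50~GHz.
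We exclude the isolated frequencies of modes trapped at the top.

Place the center on the axis at depth $\zeta$, and choose its $y$ axis normal to the defect mirror plane that contains $[001]$.
This is possible for all four orientations.
The strain on the axis contains no $A_2$ component, so torsion does not couple.
Extension and one flexural polarization are even under the mirror, so they do not contribute to $F_y$.
Only the flexural wave polarized along $y$ remains.

By symmetry, this wave can reflect from the top only into itself.
A solution with no incoming wave carries no flux and would be a trapped mode, so the scattering solution is unique up to a factor.
Its complex conjugate is also a solution, and it can therefore be chosen real.
Equation~\eqref{eq:J} then gives $J_{yy}=\phi(\zeta)^2$, where
\begin{equation}\label{eq:node}
\phi(\zeta)=\phi_0\cos(k_F\zeta+\varphi)+\text{evanescent terms}
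\end{equation}
is real and continuous, and $k_F$ is the flexural wavenumber.
If $\phi_0\neq0$, then $\phi$ changes sign repeatedly, and $\det J=0$ \emph{exactly} at each of its zeros.
If $\phi_0=0$, then $J_{yy}$ instead decays exponentially with depth.
The extensional wave in general still couples to $F_x$, so orbital relaxation continues.
Attaching a substrate far below changes the weights of the standing waves but not their nodes, up to exponentially small terms.

At a node, $\Gamma=0$.
In a transverse field with $\boldsymbol\alpha$ along $y$, we tune the node to $\bar\omega$.
Then $J_\parallel(\omega_\pm)=O(\wQ^2)$, and both terms of Eq.~\eqref{eq:lower} are at most of this order.
The gain over the bulk limit therefore grows at least as $\wQ^{-2}$ as the field is lowered, provided $\wQ\gg\gamma$.
Appendix~\ref{app:beam} estimates the prefactor, and Table~\ref{tab:times} collects the results.

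The same argument applies to a circular $[111]$ pillar with the center aligned along its axis.
The symmetry is then $C_{3v}$, the pair $(F_x,F_y)$ transforms as $E$, and only the flexural doublet couples.
At its nodes the whole matrix $J(\wB)$ vanishes, so resonant orbital relaxation stops as well.

\begin{table}[t]
\caption{\label{tab:times}One-phonon coherence times of \siv\ at 4~K.
The first two rows bound all weak fields and spin pulse sequences.
The remaining rows use a transverse field with $\wQ/2\pi=1$~GHz, and the last four take $\boldsymbol\alpha$ along $y$.
Entries marked $\approx$ are estimates from the appendices.}
\begin{ruledtabular}
\begin{tabular}{lcc}
Location & $\alpha/2\pi$ (GHz) & $T_2$\\\hline
Bulk, any control & $\leq100$ & $\leq0.43~\mu$s\\
Bulk, any control & 25 & $\leq0.29~\mu$s\\
Bulk, bias of Ref.~\cite{HE} & 100 & $\geq0.40~\mu$s\\
$\{110\}$, 5 nm deep & 25 & $\approx1~\mu$s\\
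$\{110\}$, 2 nm deep & 25 & $\approx7~\mu$s\\
$\{110\}$, zero depth & 25 & $2~\mathrm{s}\times J_0/J_{xx}$\\
$[001]$ pillar node & 25 & $\approx80~\mu$s\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Trade-offs}

Storage at zero field places no condition on the direction of the static strain.
Operation at nonzero frequency does.
If $\boldsymbol\alpha$ makes an angle $\vartheta$ with $y$, then $J_\parallel$ in Eq.~\eqref{eq:lower} gains a term $J_{xx}\sin^2\vartheta$.
Uniform in-plane or axial stress can null $\alpha_x$, but $\alpha_y$ must come from a local source such as built-in strain.
The transverse field also costs optical cyclicity, as in Ref.~\cite{HE}.
In a pillar, errors in depth and in lateral position both enter $J_{yy}$ quadratically.
A small depth error can be compensated by tuning $\wB$.

Table~\ref{tab:times} omits magnetic noise, surface defects, and two-phonon scattering.
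The last of these is absent at an ideal surface in zero field, by Section~\ref{sec:exact}, but a node at one frequency does not remove it.
Eliminating fast phonons to second order gives a coupling $L_z(F_x\!\int\!F_y\,dt-F_y\!\int\!F_x\,dt)$.
As an order of magnitude, its golden-rule dephasing rate in bulk is $10^3\chi^2T^5$, or $10^4$~s$^{-1}$ at 4~K.
This is comparable to the residual rate at the pillar node and would cap further gains there.
Very large splittings can give comparable or longer times by freezing out the phonons.
The improvement established here is at fixed $\wB/T$, including temperatures at which freezing out fails.

\section{Conclusion}

Treating the two strain polarizations separately determines how much coherence bias and control can provide, and how to obtain more.
Within the linear strain-coupling model, we have:
\begin{enumerate}
\item Proved the sharp limit~\eqref{eq:limit} for all weak fields and spin pulse sequences, which shows that the transverse-field bias is optimal in bulk to within a factor $1+c^2$.
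\item Shown that this limit disappears exactly when $\det J(\wB)=0$, and that a qubit of nonzero frequency can then be limited by the direct process alone.
\item Shown that symmetry enforces this condition at a free $\{110\}$ surface and at the flexural nodes of a thin $[001]$ pillar.
\end{enumerate}
The times quoted for finite depths and for the pillar are analytical estimates, and a device design would need the exact elastic modes.
The predicted experimental signature is a sharp maximum of $T_2$, as $\wB$ is tuned through a node, while the orbital lifetime remains short.
The analysis carries over to the heavier group-IV centers, with all lengths reduced in proportion to $1/\wB$.

\appendix

\section{\label{app:depth}Depth Dependence below a Surface}

We take an isotropic solid with density $\varrho$, shear modulus $\mu$, and zero Poisson ratio.
Then $F_y=|\mathbf h|\,\varsigma_{yh}/2\mu$, where $\mathbf h=(-2d,0,f)$ and the index $h$ denotes its direction.
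By Eq.~\eqref{eq:J}, $J_{yy}=|\mathbf h|^2\mathcal S/2\mu^2$, where $\mathcal S$ is the imaginary part of the local response function of $\varsigma_{yh}$.

In bulk, a wave with direction $\hat{\mathbf k}$ and polarization $\hat{\mathbf p}$ has $\varsigma_{yh}\propto\hat k_y\hat p_h+\hat k_h\hat p_y$.
The angular mean square of this factor is $2/5$ for the two transverse waves together and $4/15$ for the longitudinal wave.
A wave of speed $v$ has weight $\omega/(4\pi\varrho v^3)$, and $v_L=\sqrt2\,v_T$.
Hence
\begin{equation}
\mathcal S_0=\frac{\mu k^3}{10\pi}\Big(1+\frac{1}{6\sqrt2}\Big).
\end{equation}

Near the surface, $\varsigma_{yh}\simeq y\,\partial_y\varsigma_{yh}$.
For an in-plane wavevector of squared length $\xi k^2$, the equation of motion gives
\begin{align}
\partial_y\varsigma_{yT}&=-\mu k^2(1-\xi)\,u_T,\nonumber\\
\partial_y\varsigma_{yL}&=-\mu k^2(1-2\xi)\,u_L,
\end{align}
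where $u_T$ and $u_L$ are the in-plane surface displacements transverse and parallel to that wavevector.
Their half-space Green functions~\cite{Lamb,Graff} reduce to
\begin{equation}
G_T=\frac{1}{\mu k\,\eta_T},\quad
G_L=\frac{-\eta_T}{4\mu k\,\eta_L(\eta_L^3-\xi\eta_T)} .
\end{equation}
Here $\eta_T=\sqrt{\xi-1}$ and $\eta_L=\sqrt{\xi-1/2}$, with $\sqrt{-1}=-i$.
Averaging over direction gives each component a weight of $1/2$, so
\begin{align}
\mathcal S&=y^2\,\frac{\mu k^5}{8\pi}\Big(\frac25+\mathcal I\Big),\\
\mathcal I&=\int_0^\infty\!d\xi\;\mathrm{Im}\,\frac{-\eta_L^3\eta_T}{\eta_L^3-\xi\eta_T}.
\end{align}

Write $P=|\eta_L|^3$ and $U=|\eta_T|$.
The integrand is $PU/(P+\xi U)$ for $\xi<1/2$, and $P^2U/(P^2+\xi^2U^2)$ for $1/2<\xi<1$.
Both lie between $0$ and $U=\sqrt{1-\xi}$, so this range contributes between $0$ and $2/3$.

For $\xi>1$ only the Rayleigh pole contributes.
Since $\eta_L^6-\xi^2\eta_T^2=-(4\xi^2-6\xi+1)/8$, it lies at $\xi_R=(3+\sqrt5)/4$ and gives
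\begin{equation}
\frac{8\pi}{\sqrt5}\Big(\xi_R-\frac12\Big)^3\sqrt{\xi_R-1}\simeq3.308 .
\end{equation}
Dividing $\mathcal S$ by $\mathcal S_0$ yields Eq.~\eqref{eq:depth} with $4.1<\mathcal C<4.9$.
Table~\ref{tab:times} uses the larger value.

\section{\label{app:beam}Beam Estimate at a Node}

The existence of the nodes does not depend on this appendix.
Here we estimate their position and width with Euler-Bernoulli theory~\cite{Graff}, for a circular pillar of area $A=\pi a^2$ and the isotropic solid of Appendix~\ref{app:depth}.

The flexural wavenumber satisfies $k_F^2=\sqrt2\,k/a$.
With $X=k_F\zeta$, the free-end standing wave is $u=u_0(\cos X-\sin X+e^{-X})$.
Its shear force has magnitude $\varrho A\omega^2u_0|\psi(X)|/k_F$, where
\begin{equation}
\psi(X)=\sin X+\cos X-e^{-X}.
\end{equation}
The shear stress on the axis is $3/2$ times this force divided by $A$~\cite{TG}, and $|F_y|$ is at most $|\mathbf h|/2\mu$ times that stress.

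For a rod of length $\mathcal L$, the zero-point amplitude is $u_0^2=1/(2\varrho A\mathcal L\omega)$ and the density of modes is $\mathcal Lk_F/2\pi\omega$.
Equation~\eqref{eq:J} then gives
\begin{equation}\label{eq:beam}
\frac{J_{yy}}{J_0}\lesssim\frac{9\varrho\omega^2\psi^2}{16\pi a^2k_F\,\mathcal S_0}\simeq\frac{5.0\,\psi(X)^2}{(ka)(k_Fa)} .
\end{equation}

The first interior zero of $\psi$ is at $X=2.284$, where $\psi'=-1.31$.
Because $k_F\propto\sqrt\omega$, the sidebands $\omega_\pm$ have $\psi^2\simeq2.2\,(\wQ/\bar\omega)^2$.
For $a=25$~nm and $\alpha/2\pi=25$~GHz, we have $\bar\omega/2\pi\simeq71$~GHz, $ka=0.90$, and $k_Fa=1.13$.
The node lies about 50~nm below the top.

At $\wQ/2\pi=1$~GHz, Eq.~\eqref{eq:beam} gives $\bar J_\parallel/J_0\lesssim2.2\times10^{-3}$.
With $t_0=0.19~\mu$s at 4~K, the second term of Eq.~\eqref{eq:lower} is then about $1.2\times10^4$~s$^{-1}$.
The estimate~\eqref{eq:beam} also applies to the flexural part of $J_{xx}(\wQ)$, which dominates the direct process.
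With $\sin^2\delta=2\times10^{-4}$, it gives $\GD/2\lesssim3\times10^2$~s$^{-1}$.
Together these rates give $T_2\approx80~\mu$s.
Since $k_Fa$ is of order one, this value is only indicative.

\end{document}
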